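\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Ke}{\mathcal{K}_e^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}

\begin{document}

\title[The $L_{\MakeLowercase{p}}$ Gaussian Minkowski problem]
{\textbf{A direct approach to the $L_{\MakeLowercase{p}}$ Gaussian Minkowski problem}}

\subjclass[2020]{52A40, 52A38, 35J96.}
\keywords{Gaussian volume, $L_p$ Gaussian Minkowski problem, convex body, variational method, truncation.}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Feng, Hu and Xu on symmetric solutions to the $L_p$ Gaussian Minkowski problem for $p\le 0$. A single truncation replaces the approximation by smooth data and the regularity theory. Their existence theorems for $p\ge1$ and $p>n$ are also proved directly, without degree theory or the continuity method.
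\end{abstract}

\maketitle

\section{\bf Introduction}

Minkowski's problem is to decide which measures on the sphere are surface area measures of convex bodies; see \cite{Sch}. Lutwak \cite{Lut} placed it in a family of $L_p$ problems, which become markedly harder when $p\le0$; see \cite{BLYZ, CW}. Huang, Xi and Zhao \cite{HXZ} raised the corresponding question for the Gaussian measure, and Liu \cite{Liu} introduced its $L_p$ version. This paper gives simpler proofs of the three theorems that Feng, Hu and Xu \cite{FHX} obtained for the latter problem.

Let $n\ge2$. We write $\Ko$ for the class of convex bodies in $\R^n$ with the origin as an interior point, and $\Ke$ for its origin-symmetric members. The standard Gaussian probability measure is $\gamma_n$. For $p\in\R$, the $L_p$ Gaussian surface area measure of $K\in\Ko$ gives a Borel set $\eta\subset\Sn$ the mass
\begin{equation}\label{def}
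S_{p,\gamma_n}(K,\eta)=\frac1{(\sqrt{2\pi})^n}\int_{\nu_K^{-1}(\eta)}
e^{-\frac{|x|^2}2}\langle x,\nu_K(x)\rangle^{1-p}\,d\Hn(x),
\end{equation}
where $\nu_K$ is the Gauss map. Throughout, $\mu$ is a non-zero finite Borel measure on $\Sn$, with total mass $|\mu|$.

\medskip
\noindent{\bf The $L_p$ Gaussian Minkowski problem.} Which measures $\mu$ equal $S_{p,\gamma_n}(K,\cdot)$ for some $K\in\Ko$, and when does $\mu$ determine $K$?
\medskip

For $d\mu=f\,dv$ and smooth $K$, this is the equation
\begin{equation}\label{MA}
\frac1{(\sqrt{2\pi})^n}\,h^{1-p}e^{-\frac{|\nabla h|^2+h^2}2}\det(\nabla^2h+hI)=f
\quad\text{on }\Sn
\end{equation}
for the support function $h$ of $K$. For positive $p$, Liu solved the problem up to a constant factor.

\begin{thmA}[\cite{Liu}]
If $p>0$ and $\mu$ is not concentrated on any closed hemisphere, then $S_{p,\gamma_n}(K,\cdot)$ is a multiple of $\mu$ for some $K\in\Ko$.
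\end{thmA}

Our main concern is the counterpart for $p\le0$.

\begin{theorem}[\cite{FHX}]\label{T1}
Let $p\le0$, and let $\mu$ be even and not concentrated on any great subsphere. Then some $K\in\Ke$ satisfies $\gamma_n(K)=\frac12$ and
\[
S_{p,\gamma_n}(K,\cdot)=\frac{S_{p,\gamma_n}(K,\Sn)}{|\mu|}\,\mu .
\]
\end{theorem}

The natural approach is to minimize $\frac1p\int h_K^p\,d\mu$, or $\int\log h_K\,d\mu$ if $p=0$, at fixed Gaussian volume. For $p<0$ this functional does not tend to infinity with the diameter of $K$, and that is the difficulty. In \cite{FHX} an extremal body is found only when $\mu$ vanishes on all great subspheres. General measures are then reached through smooth approximation, Caffarelli's regularity theory, an a priori estimate for \eqref{MA} and the weak continuity of $S_{p,\gamma_n}$. The case $p=0$ is treated there separately. Liu and Tang \cite{LT} use the same approximation scheme for generalized Gaussian densities, and Langharst, Liu and Tang \cite{LLT} extend the result for $p<0$ to a large class of rotationally invariant measures. For $p=0$, direct minimization was carried out by Sheng and Xue \cite{SX} under a subspace concentration hypothesis, and by Hu \cite{Hu} without symmetry at Gaussian volume above $\frac34$.

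We keep the functional of \cite{FHX} and show that it has a minimizer for every $\mu$ in Theorem \ref{T1}. Intersecting a very long body with the ball of radius $R$ lowers the functional by at least a multiple of $R^p$. The volume lost is only a Gaussian tail, and a dilation restores it at a cost far below $R^p$. Long bodies can therefore be ignored. This observation, Lemma \ref{trunc}, is the new step. It covers all $p\le0$ at once, and the resulting proof uses neither approximation nor any differential equation.

For measures of small mass the constant factor can be removed.

\begin{thmB}[\cite{HXZ, Liu}]
Let $p\ge1$, and let $\mu$ be even and not concentrated on any closed hemisphere. If $|\mu|$ is below an explicit constant depending on $n$ and $p$, then $S_{p,\gamma_n}(K,\cdot)=\mu$ for exactly one $K\in\Ke$ with $\gamma_n(K)>\frac12$.
\end{thmB}

Existence without symmetry was shown by Feng, Liu and Xu \cite{FLX} for $p=1$, and then in the following form.

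\begin{theorem}[\cite{FHX}]\label{T2}
Let $p\ge1$. If $\mu$ is not concentrated on any closed hemisphere and
$|\mu|<\left(\frac n2\right)^{1-p}\bigl(\frac1{\sqrt{2\pi}}\bigr)^p$,
then $S_{p,\gamma_n}(K,\cdot)=\mu$ for some $K\in\Ko$ with $\gamma_n(K)>\frac12$.
\end{theorem}

The proofs in \cite{FHX, LLT, LT} follow \cite{HXZ} in combining degree theory with approximation. We instead maximize $\gamma_n(K)-\frac1p\int h_K^p\,d\mu$ under the one-sided constraint $\gamma_n(K)\ge\frac12$. Enlarging a body is always allowed, so a maximizer has $S_{p,\gamma_n}(K,\Sn)\le|\mu|$. The isoperimetric estimate used in \cite{FHX} then shows that the constraint is inactive. The functional itself is known; up to sign, it is the monotone quantity of a curvature flow in \cite{SX}.

\begin{theorem}[\cite{FHX}]\label{T3}
If $p>n$ and $f$ is a positive smooth function on $\Sn$, then exactly one smooth convex body $K\in\Ko$ solves \eqref{MA}.
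\end{theorem}

This was proved by the continuity method in \cite{FHX} and by a flow in \cite{SX}; existence for general measures is in \cite{LLT}. Here the solution comes from the same maximization as in Theorem \ref{T2}, now under the constraint that $K$ contain a small ball.

Section 2 contains notation and two standard lemmas, with proofs. Section 3 treats regularity and is needed only for Theorem \ref{T3}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6. Beyond basic convexity, Theorem \ref{T1} requires no outside result, Theorem \ref{T2} requires the Gaussian isoperimetric inequality, and Theorem \ref{T3} requires interior regularity for the Monge-Amp\`ere equation.

\section{\bf Preliminaries}

The facts on convex bodies used here can be found in \cite{HLYZ, Sch}. Let $B$ be the unit ball. For $K\in\Ko$ let $h_K$ and $\rho_K$ be the support and radial functions on $\Sn$, and let $R_K=\max_{x\in K}|x|$. For almost every $u\in\Sn$, the body $K$ has a unique outer unit normal $\alpha_K(u)$ at $\rho_K(u)u$. The Wulff shape of a positive $h\in C(\Sn)$ is
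\[
[h]=\{x\in\R^n:\langle x,v\rangle\le h(v)\text{ for all }v\in\Sn\}\in\Ko .
\]
It satisfies $h_{[h]}\le h$ and $[h_K]=K$. In the Hausdorff metric, $\gamma_n$ is continuous on compact convex sets, and every bounded sequence of such sets has a convergent subsequence (Blaschke's theorem).

We abbreviate $S_{p,\gamma_n}(K,\cdot)$ to $S_p(K,\cdot)$ and write $S_p(K)$ for its total mass. By \eqref{def}, $dS_p(K,\cdot)=h_K^{-p}\,dS_0(K,\cdot)$. Put
\[
w(r)=\frac{r^ne^{-r^2/2}}{(\sqrt{2\pi})^n},\qquad G(r)=\int_0^r w(s)\,\frac{ds}s,
\qquad\text{so that}\quad \frac d{dt}G(e^tr)=w(e^tr).
\]
The substitution $x=\rho_K(u)u$ turns $\langle x,\nu_K(x)\rangle\,d\Hn(x)$ into $\rho_K(u)^n\,du$. Together with polar coordinates, this gives
\begin{equation}\label{polar}
\gamma_n(K)=\int G(\rho_K)\,du,\qquad
\int \psi\,dS_0(K,\cdot)=\int \psi(\alpha_K)\,w(\rho_K)\,du
\end{equation}
for $\psi\in C(\Sn)$. Integrals without a domain are over $\Sn$.

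Let $\varphi(s)=s^p/p$ if $p\ne0$ and $\varphi(s)=\log s$ if $p=0$. In both cases $\varphi$ is strictly increasing and $\frac d{dt}\varphi(e^ts)=(e^ts)^p$. Define
\[
\E(K)=\int\varphi(h_K)\,d\mu,\qquad K\in\Ko .
\]

The first lemma is the variational formula of \cite{HXZ, Liu, SX}, which rests on the differentiation of radial functions in \cite{HLYZ}.

\begin{lemma}\label{var}
Let $p\in\R$, $K\in\Ko$ and $g\in C(\Sn)$. Put $K_t=[h_Ke^{t\psi}]$, where $\psi=gh_K^{-p}$. As $t\to0$, we have $K_t\to K$ and
\begin{align*}
\gamma_n(K_t)&=\gamma_n(K)+t\int g\,dS_p(K,\cdot)+o(t),\\
\E(K_t)&\le\E(K)+t\int g\,d\mu+o(t).
\end{align*}
\end{lemma}

\begin{proof}
Fix $u\in\Sn$. By the definition of the Wulff shape,
\[
\ell(t):=\log\rho_{K_t}(u)=\min_{v\in\Sn,\ \langle u,v\rangle>0}
\Bigl(\log\frac{h_K(v)}{\langle u,v\rangle}+t\psi(v)\Bigr).
\]
If $v_t$ attains this minimum, then
\[
t\psi(v_t)\le\ell(t)-\ell(0)\le t\psi(v_0).
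\]
In particular $|\ell(t)-\ell(0)|\le|t|\max|\psi|$, so $K_t\to K$. Every limit point of $v_t$ as $t\to0$ is a minimizer for $t=0$, that is, an outer normal at $\rho_K(u)u$. For almost every $u$ we thus have $v_t\to v_0=\alpha_K(u)$ and $\ell'(0)=\psi(\alpha_K(u))$. The first formula follows from \eqref{polar} by dominated convergence. The second follows from $h_{K_t}\le h_Ke^{t\psi}$.
\end{proof}

\begin{lemma}\label{spread}
If $\mu$ is not concentrated on any closed hemisphere, there is $\delta\in(0,1)$ such that
$\mu(\{h_K\ge\delta R_K\})\ge\delta$ for all $K\in\Ko$.
\end{lemma}

\begin{proof}
The continuous function $u\mapsto\int\langle u,v\rangle_+\,d\mu(v)$ has a minimum $m>0$ on $\Sn$. Let $\delta=m/(1+|\mu|)$. For every $u\in\Sn$,
\[
\mu(\{v:\langle u,v\rangle\ge\delta\})\ge m-\delta|\mu|=\delta .
\]
Choose $u$ with $R_Ku\in K$, so that $h_K(v)\ge R_K\langle u,v\rangle$.
\end{proof}

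\section{\bf Regularity}

This section is used only in Section 6. The argument is the usual reduction to Caffarelli's theorems, as in \cite{BBC, FHX}.

\begin{lemma}[Caffarelli \cite{C1, C2, C3}]\label{caf}
Let $z$ be a convex function on $\R^{n-1}$ whose Monge-Amp\`ere measure has a density that lies locally between positive constants.
\begin{enumerate}
\item[(i)] The set on which $z$ agrees with a supporting affine function is a single point or has no extreme point.
\item[(ii)] If $z$ is strictly convex, then near each point it is $C^{1,\beta}$ for some $\beta>0$. If the density is also locally H\"older continuous, the same holds with $C^{2,\beta}$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{reg}
If $K\in\Ko$ and $dS_p(K,\cdot)=f\,dv$ with $f$ positive and smooth, then $K$ is smooth and $h=h_K$ is a smooth solution of \eqref{MA}.
\end{theorem}

\begin{proof}
The integrand in \eqref{def} lies between positive constants on $\partial K$. Hence the ordinary surface area measure $S(K,\cdot)$ has a density between positive constants. For $e\in\Sn$, put $z(y)=h_K(e+y)$ on $e^\perp$, with $h_K$ extended homogeneously. The subdifferential $\partial z(y)$ is the projection onto $e^\perp$ of the face of $K$ with normal $v=(e+y)/|e+y|$. The Monge-Amp\`ere measure of $z$ therefore corresponds to $\langle v,e\rangle\,dS(K,v)$ under $y\mapsto v$, and Lemma \ref{caf} applies.

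Since $z(y)\to\infty$ as $|y|\to\infty$, the function $z$ is not affine on any line. Each set in (i) is thus closed, convex and free of lines, so it has an extreme point. Hence $z$ is strictly convex, and $h\in C^{1,\beta}$ by (ii). The boundary point with normal $v$ is now $\nabla h(v)+h(v)v$, so $S(K,\cdot)$ has the H\"older continuous density
\[
(\sqrt{2\pi})^nf\,h^{p-1}e^{\frac{|\nabla h|^2+h^2}2}.
\]
By (ii) again, $h\in C^{2,\beta}$ and \eqref{MA} holds. In particular $\nabla^2h+hI$ is positive definite. Schauder theory \cite{GT} then shows that $h$, and with it $\partial K$, is smooth.
\end{proof}

\section{\bf Existence of symmetric solutions}

Let $p\le0$ and $\mu$ be as in Theorem \ref{T1}. An even measure concentrated on a closed hemisphere is concentrated on its boundary, so Lemma \ref{spread} applies and provides $\delta$. We shall minimize $\E$ on
\[
\A=\{K\in\Ke:\gamma_n(K)\ge\tfrac12\}.
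\]
Define $0<a<b$ by $\gamma_n(\{|x_1|\le a\})=\frac12$ and $\gamma_n(bB)=\frac34$. A symmetric body $K$ lies in each slab $\{|\langle x,v\rangle|\le h_K(v)\}$, so every $K\in\A$ has $h_K\ge a$, that is, $aB\subset K$.

\begin{lemma}\label{trunc}
There is $R_0>0$ such that for each $K\in\A$ some $K'\in\A$ satisfies $K'\subset R_0B$ and $\E(K')\le\E(K)$.
\end{lemma}

\begin{proof}
For $R\ge b$ put
\[
\varepsilon=\frac{\gamma_n(\R^n\setminus RB)}c,\qquad\text{where}\quad
c=\frac13\,\Hn(\Sn)\min_{[a,3b]}w .
\]
As $R\to\infty$, $\varepsilon$ decays faster than any power of $R$, whereas $\varphi(3R)-\varphi(R)$ is a positive constant times $R^p$. Fix $R$ so large that $\varepsilon\le1$ and
\begin{equation}\label{choice}
a^p|\mu|\,\varepsilon\le\delta\bigl(\varphi(3R)-\varphi(R)\bigr),
\end{equation}
and set $R_0=3R/\delta$.

Shrinking $K$ lowers $\E$, so we may assume $\gamma_n(K)=\frac12$. If $R_K\le R_0$, take $K'=K$. Otherwise take
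\[
L=K\cap RB,\qquad K'=e^{\varepsilon}L\subset 3RB\subset R_0B .
\]

We first check that $K'\in\A$. Since $\gamma_n(K)=\frac23\gamma_n(bB)$, formula \eqref{polar} shows that $\rho_K\le b$ on at least one third of the sphere. There $a\le\rho_L\le b$, and so
\[
\gamma_n(K')-\gamma_n(L)=\int\!\!\int_0^\varepsilon w(e^t\rho_L)\,dt\,du
\ge c\varepsilon\ge\gamma_n(K)-\gamma_n(L).
\]

Next we compare the values of $\E$. We have $h_L\le\min\{h_K,R\}$, and by Lemma \ref{spread}, $h_K\ge3R$ on a set of $\mu$-measure at least $\delta$. Hence
\[
\E(K)-\E(L)\ge\delta\bigl(\varphi(3R)-\varphi(R)\bigr).
\]
On the other hand, $h_L\ge a$ and $p\le0$ give
\[
\E(K')-\E(L)=\int\!\!\int_0^\varepsilon(e^th_L)^p\,dt\,d\mu\le a^p|\mu|\,\varepsilon .
\]
By \eqref{choice}, $\E(K')\le\E(K)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The members of $\A$ inside $R_0B$ all contain $aB$. By Blaschke's theorem they form a compact set, on which $\E$ is continuous. By Lemma \ref{trunc}, $\E$ therefore attains its minimum over all of $\A$ at some $K$. We have $\gamma_n(K)=\frac12$, since otherwise $K$ could be shrunk.

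Let $f\in C(\Sn)$ be even, and let $\bar f=S_p(K)^{-1}\int f\,dS_p(K,\cdot)$. Apply Lemma \ref{var} with $g=f-\bar f+s$, where $s>0$. Since $g$ is even and $\int g\,dS_p(K,\cdot)>0$, we have $K_t\in\A$ for small $t>0$. Thus $\E(K_t)\ge\E(K)$, which forces $\int g\,d\mu\ge0$. Letting $s\to0$ gives $\int f\,d\mu\ge|\mu|\bar f$. The same holds for $-f$, so
\[
\int f\,d\mu=\frac{|\mu|}{S_p(K)}\int f\,dS_p(K,\cdot).
\]
Both $\mu$ and $S_p(K,\cdot)$ are even, and the theorem follows.
\end{proof}

\section{\bf Existence of asymmetric solutions}

The following lemma serves for both remaining theorems. The words closed and interior refer to the space of compact convex sets with the Hausdorff metric.

\begin{lemma}\label{obstacle}
Let $p>0$, and let $\mu$ not be concentrated on any closed hemisphere. Let $\A\subset\Ko$ be a non-empty closed class such that every convex body containing a member of $\A$ belongs to $\A$. Then $\gamma_n-\E$ attains its maximum over $\A$ at some $K$, and $S_p(K)\le|\mu|$. If $K$ is an interior point of $\A$, then $S_p(K,\cdot)=\mu$.
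\end{lemma}

\begin{proof}
By Lemma \ref{spread}, $\gamma_n(Q)-\E(Q)\le1-\delta(\delta R_Q)^p/p$ for $Q\in\A$. A maximizing sequence is therefore bounded, and Blaschke's theorem gives a maximizer $K$. If $g\in C(\Sn)$ is such that $K_t\in\A$ for small $t>0$, then Lemma \ref{var} and maximality yield
\[
\int g\,dS_p(K,\cdot)\le\int g\,d\mu .
\]
This always applies to $g=1$, because then $K_t\supset K$. If $K$ is an interior point, it applies to every $g$ and to $-g$.
\end{proof}

The Gaussian isoperimetric inequality \cite{Bor, ST} says that a convex body of Gaussian volume $\frac12$ has at least the Gaussian surface area of a half-space of that volume: $S_1(K)\ge1/\sqrt{2\pi}$. The next estimate and its derivation are from \cite{FHX}.

\begin{lemma}\label{iso}
If $p\ge1$, $K\in\Ko$ and $\gamma_n(K)=\frac12$, then
$S_p(K)\ge\left(\frac n2\right)^{1-p}\bigl(\frac1{\sqrt{2\pi}}\bigr)^p$.
\end{lemma}

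\begin{proof}
Since $e^{-r^2/2}$ decreases, $w\le nG$, so $S_0(K)\le n\gamma_n(K)=\frac n2$ by \eqref{polar}. H\"older's inequality now gives
\[
\frac1{\sqrt{2\pi}}\le S_1(K)=\int h_K^{-1}\,dS_0(K,\cdot)
\le S_p(K)^{\frac1p}\Bigl(\frac n2\Bigr)^{1-\frac1p}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $\A$ be the closed class of all compact convex sets with Gaussian volume at least $\frac12$. A compact convex set outside $\Ko$ lies in a bounded part of a half-space whose boundary contains the origin, so its Gaussian volume is less than $\frac12$. Thus $\A\subset\Ko$, and Lemma \ref{obstacle} gives a maximizer $K$ with $S_p(K)\le|\mu|$. Lemma \ref{iso} and the bound on $|\mu|$ exclude $\gamma_n(K)=\frac12$. Hence $\gamma_n(K)>\frac12$, so $K$ is an interior point of $\A$ and $S_p(K,\cdot)=\mu$.
\end{proof}

\section{\bf Existence and uniqueness of smooth solutions}

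We first solve the problem for general measures.

\begin{theorem}\label{large}
If $p>n$ and $\mu$ is not concentrated on any closed hemisphere, then $S_p(K,\cdot)=\mu$ for some $K\in\Ko$.
\end{theorem}

\begin{proof}
Let $\kappa$ be the area of a cap $\{u\in\Sn:\langle u,v\rangle\ge\frac12\}$, where $v\in\Sn$. Since $p>n$, the function $s^{-p}w(s)$ is decreasing and tends to infinity as $s\to0$. Choose $r>0$ with $\kappa\,(2r)^{-p}w(2r)>|\mu|$, and let $K$ be given by Lemma \ref{obstacle} for $\A=\{Q\in\Ko:rB\subset Q\}$.

Suppose that $h_K(v)=r$ for some $v$. Then $\rho_K\le2r$ on the cap around $v$. Since $h_K(\alpha_K)\le\rho_K$, formula \eqref{polar} gives
\[
S_p(K)\ge\int\rho_K^{-p}\,w(\rho_K)\,du\ge\kappa\,(2r)^{-p}w(2r)>|\mu|,
\]
contrary to Lemma \ref{obstacle}. Hence $\min h_K>r$, so $K$ is an interior point of $\A$ and $S_p(K,\cdot)=\mu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
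Existence follows from Theorems \ref{large} and \ref{reg} with $d\mu=f\,dv$. For uniqueness we use the comparison familiar from the $L_p$ Minkowski problem \cite{CW}. Let $h_1,h_2$ be the support functions of two solutions, and suppose that $t=\max h_1/h_2>1$. At a point $v$ where the maximum is attained, $th_2-h_1$ has the minimum value $0$. At this point
\[
h_1=th_2,\qquad\nabla h_1=t\nabla h_2,\qquad
0\le\nabla^2h_1+h_1I\le t(\nabla^2h_2+h_2I).
\]
Equation \eqref{MA} then gives $f(v)\le t^{n-p}f(v)<f(v)$, which is impossible. Thus $h_1\le h_2$, and by symmetry $h_1=h_2$.
\end{proof}

\end{document}
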